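\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\cal G}}
\newcommand{\LL}{{\cal L}}
\newcommand{\Norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\inner}[2]{{\langle #1, #2 \rangle}}
\newcommand{\Qed}{\hfill$\Box$\par\medskip}
\newcommand{\Pf}[1]{\par\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Distance sets and the cotype of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We measure distances in $\RR^d$ with the norm of a $0$-symmetric convex body $K$, and prove that a measurable set realizes {\em every} distance once its upper density exceeds
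$$
\exp\left(-c\,C_2(K)^2/\log d\right).
$$
Here $C_2(K)$ is the Gaussian cotype $2$ constant and $c>0$ is absolute. If $K$ is within a factor $M$ of a polytope with $f$ facets, density $\exp(-cd/(M^2\log f\log d))$ is therefore enough. If $K$ is within a factor $M$ of a cube we improve this to $\exp(-cd/M^2)$, which for fixed $M$ is optimal up to the constant in the exponent. No curvature, further symmetry or algebraic structure is assumed. The results cover norms for which neither Fourier decay nor finite point configurations can give such bounds.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\Norm{\cdot}_K$ be the norm on $\RR^d$, $d\ge2$, whose unit ball is the $0$-symmetric convex body $K$, and for $A\subseteq\RR^d$ write
$$
D_K(A)=\{\Norm{x-y}_K:\ x,y\in A\}.
$$
A measurable set has upper density at least $\epsilon$ if it fills a fraction at least $\epsilon$ of arbitrarily large cubes. The letters $c,C$ denote positive absolute constants.

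For the Euclidean norm, a set of positive upper density realizes all large distances. This is due to Furstenberg, Katznelson and Weiss \cite{fkw}, Falconer and Marstrand \cite{fm} and Bourgain \cite{bourgain}. Kolountzakis \cite{kol} showed that the same holds for every $K$ which is not a polytope, and that for a polytope with $f$ facets density $C_d/f$ suffices. His proof rests on the decay of Fourier transforms of measures on $\partial K$, and he showed that on a polytope the decay stops at a level of order $1/f$.

We ask how dense $A$ must be in order to realize {\em all} distances, large or small. The threshold is never below $4^{-d}$: take a maximal packing by translates of $K$ and replace each by the concentric open copy of half the size. The resulting set misses the distance $1$. Bachoc and Robins conjectured that the threshold is $2^{-d}$ when $K$ tiles by translation. This is known in the plane, for cubes and for the Voronoi cells of the lattices $A_d$ \cite{bbmp}.

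The standard way to bound the threshold from above, which goes back to Larman and Rogers \cite{lr}, is to find a finite configuration in which every large subset contains a unit distance. The theorem of Frankl and Wilson \cite{fw} gives in this way an exponentially small threshold for the Euclidean norm, and for all norms invariant under permutations of coordinates. Large equilateral sets give one for sections of cubes of bounded codimension \cite{frankl}. Such configurations do not survive a perturbation of $K$. For arbitrary bodies within a factor $3/2$ of the cube, Swanepoel and Villa \cite{sv} found $d+1$ equidistant points, which gives the bound $1/(d+1)$. Finite configurations cannot do essentially better, since Alon, Buci\'c and Davies \cite{abd} proved that for a typical norm, in the sense of Baire category, $\RR^d$ can be split into $2d$ sets each missing the distance $1$.

Measurable sets behave very differently, and we bound their density by an isomorphic invariant of the norm. The {\em Gaussian cotype $2$ constant} $C_2(K)$ is the least number such that
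$$
\sum_i\Norm{x_i}_K^2\le C_2(K)^2\ \EE\Big\|\sum_i g_ix_i\Big\|_K^2
$$
for all finite families $x_i\in\RR^d$, where the $g_i$ are independent standard Gaussians.

\begin{theorem}\label{th:cotype}
If a measurable set $A\subseteq\RR^d$ has upper density greater than $\exp(-c\,C_2(K)^2/\log d)$, then $D_K(A)=[0,\infty)$.
\end{theorem}

When $K$ has a large section resembling a cube, no logarithm is lost.

\begin{theorem}\label{th:cube}
Let $x_1,\ldots,x_k$ be vectors of $K$-norm $1$ such that $\Norm{\sum t_lx_l}_K\le M\max|t_l|$ for all real $t_l$. If a measurable set $A\subseteq\RR^d$ has upper density greater than $\exp(-ck/M^2)$, then $D_K(A)=[0,\infty)$.
\end{theorem}

Polytopes with few facets, the worst case for Fourier decay, are the best case for Theorem \ref{th:cotype}, together with all bodies comparable to them.

\begin{corollary}\label{cor:polytope}
Let $P\subseteq K\subseteq MP$, where $P$ is a $0$-symmetric polytope with $f$ facets. Every measurable set of upper density greater than
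$$
\exp\left(-\frac{cd}{M^2\log f\,\log d}\right)
$$
realizes all $K$-distances. In particular, if $M$ and $\log f$ are $d^{o(1)}$, the threshold is $\exp(-d^{1-o(1)})$.
\end{corollary}

\Pf{Proof of Corollary \ref{cor:polytope}.}
Put $P$ in John's position. It contains the Euclidean unit ball, and there are contact points $u_i$ and weights $c_i>0$ with $\sum c_i\,u_i\otimes u_i=I$ and $\sum c_i=d$. For $x_i=\sqrt{c_i}\,u_i$ we have $\sum\Norm{x_i}_P^2=d$, while $Z=\sum g_ix_i$ is a standard Gaussian vector. As $\Norm{Z}_P$ is a maximum of $f$ Gaussians of variance at most $1$, we have $\EE\Norm{Z}_P^2\le C\log f$. Hence $C_2(K)^2\ge C_2(P)^2/M^2\ge cd/(M^2\log f)$.
\Qed

\begin{corollary}\label{cor:colour}
Let $K$ be at Banach--Mazur distance less than $2$ from the cube. A partition of $\RR^d$ into measurable sets missing the $K$-distance $1$ has at least $e^{cd}$ parts. For a typical such $K$, $2d$ parts suffice if measurability is not required.
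\end{corollary}

\Pf{Proof of Corollary \ref{cor:colour}.}
One of $n$ measurable parts has upper density at least $1/n$, and Theorem \ref{th:cube} applies with $k=d$, $M=2$. The bodies in question form an open set, so the last statement follows from \cite[Theorem 1]{abd}.
\Qed

For an arbitrary body, Theorem \ref{th:cotype} says that a dense set can miss a distance only in the presence of a large Euclidean section.

\begin{corollary}\label{cor:section}
If a measurable set of upper density $\epsilon>0$ misses some $K$-distance, then $K$ has a central section of dimension at least $cd/(\log d\,\log(1/\epsilon))$ at Banach--Mazur distance at most $2$ from a Euclidean ball.
\end{corollary}

\Pf{Proof of Corollary \ref{cor:section}.}
With $K$ in John's position, the vectors used for Corollary \ref{cor:polytope} show that $\EE\Norm{Z}_K^2\ge d/C_2(K)^2$. Milman's form of Dvoretzky's theorem (see \cite{flm}) gives such a section of dimension at least $c\,\EE\Norm{Z}_K^2$. Now use Theorem \ref{th:cotype}.
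\Qed

\begin{remark}
We expect that density $e^{-cd}$ forces all distances for every $K$, but we have not proved this. Theorem \ref{th:cotype} says nothing when $C_2(K)$ is bounded, as it is for the Euclidean ball, and we do not know whether its factor $\log d$ is needed.
\end{remark}

\begin{remark}
Several ideas in the proofs are borrowed. Selecting a good scale by pigeonholing comes from \cite{bourgain,kol}. The auxiliary functions in Lemma \ref{lm:path} are variants of the width functions of Alberti, Cs\"ornyei and Preiss \cite{acp}. Revealing a point through Gaussian observations is the stochastic localization of Eldan \cite{eldan}. Passing to a coordinate which carries little information is the direct sum method of communication complexity \cite{bjks}. The minimax step in Lemma \ref{lm:track} is a standard device of online learning \cite{aabr}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
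\section{Proofs of the main theorems}

\noindent{\bf Proof of Theorem \ref{th:cotype}.}

\noindent{\em Notation}: $|\cdot|$ stands for Euclidean length and for Lebesgue measure, $e_1,\ldots,e_m$ is the standard basis of $\RR^m$, and $Z$ is a standard Gaussian vector in the space at hand. For any sequence, $\Delta a_j=a_j-a_{j-1}$. Two probability measures are {\em $\eta$-close} if their values on every set differ by at most $\eta$.

We deduce the theorem from a statement about compact sets.

\begin{othm}\label{th:compact}
Let $N$ be a seminorm on $\RR^m$, $m\ge2$, with $\EE N(Z)^2\le1$. Put $\rho_i=N(e_i)$ and $S=\sum\rho_i^2$, and let $D\ge1$ satisfy $D\log m\le cS$. If $R$ is an integer, large in terms of $m$, and $\Omega\subseteq[0,R]^m$ is compact with $|\Omega|\ge e^{-D}R^m$, then $N(p-q)=1$ for some $p,q\in\Omega$.
\end{othm}

\Pf{Theorem \ref{th:compact} implies Theorem \ref{th:cotype}:}
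By scaling it is enough to find the distance $1$. We may assume that $A$ is Borel and that its upper density $\epsilon$ is at most $1/2$, since otherwise $A$ meets all its translates. Choose $x_i$ with $\EE\Norm{\sum g_ix_i}_K^2=1$ and $\sum\Norm{x_i}_K^2\ge C_2(K)^2/2$. Both quantities are determined by $\sum_i(x_i\otimes x_i,\Norm{x_i}_K^2)$, so by Carath\'eodory's theorem $m=d^2$ vectors suffice.

Let $N(u)=\Norm{\sum u_ix_i}_K$. Averaging over $t$ in a very large cube in which $A$ is dense, we find a $t$ for which $\{u\in[0,R]^m:\ t+\sum u_ix_i\in A\}$ contains a compact set $\Omega$ of measure at least $(\epsilon/2)R^m$. Apply Theorem \ref{th:compact} with $D=\log(2/\epsilon)\le2\log(1/\epsilon)$.
\Qed

\Pf{Proof of Theorem \ref{th:compact}.}
We first construct two random points, each nearly uniform in $\Omega$, whose distance is extremely close to $1$. We then make the distance exact by sliding nearby points along paths which lie mostly in $\Omega$.

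By Jensen's inequality $N(u)\le|u|$, so $S\le m$. Taking $c$ small, we may thus assume that $m$ is large and $D\le m$. Let $\mu$ be the uniform probability measure on $\Omega$ and let $a$ have law $\mu$. If $p_\sigma$ is the density of $a+\sigma Z$, put
$$
I_i(\sigma)=\int\frac{(\partial_ip_\sigma)^2}{p_\sigma},\qquad
F_i=\sum_{j\ge0}4^{-j}I_i(2^{-j}).
$$
The Fisher information $I_i(\sigma)$ is nonincreasing in $\sigma$. By de Bruijn's identity \cite{stam}, the derivative with respect to $\sigma^2$ of the entropy of $a+\sigma Z$ is $\frac12\sum_iI_i(\sigma)$. This entropy is always at least $\log|\Omega|\ge m\log R-D$, and at $\sigma=1$ it is at most $m\log R+1$ if $R$ is large. Therefore
\begin{equation}\label{fisher}
\sum_iF_i\le\tfrac83(D+1)\le6D.
\end{equation}

For the next three lemmas fix an index $i$ with $\rho=\rho_i\ge1/m$. Put $e=e_i/\rho$, so that $N(e)=1$, and write points as $se+v$ with $s\in\RR$ and $v\in H=e_i^\perp$. Let $\LL$ be the set of affine functions $\ell$ on $H$ with
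$$
1\le\ell(0)\le3,\qquad s-\inner{\nabla\ell}{v}\le\ell(0)N(se+v)\quad\mbox{for all }s,v.
$$
It is compact and convex, and the slopes of its elements lie in
$$
\Theta=\{\theta\in H:\ |\inner{\theta}{v}|\le3N(v)\mbox{ for all }v\in H\}.
$$
The function $\phi=\min_{\ell\in\LL}\ell$ is concave and $3$-Lipschitz for $N$. Its graph contains a piece of the unit sphere:
\begin{equation}\label{graph}
N(\phi(v)e+v)=1\quad\mbox{and}\quad|\phi(v)-1|\le N(v),\qquad\mbox{if }N(v)\le1/2.
\end{equation}
Indeed, let $s_0$ be the largest $s$ with $N(se+v)\le1$. Then $|s_0-1|\le N(v)$ and $\ell(v)\ge s_0$ for all $\ell\in\LL$. A supporting functional at $s_0e+v$ is at least $1/3$ at $e$, so the corresponding hyperplane is the graph of an $\ell\in\LL$ with $\ell(v)=s_0$.

Call a random vector $Y$ {\em subgaussian given} a $\sigma$-field $\GG$ if
$$
\EE[\exp(\inner{u}{Y}^2/C^2)\mid\GG]\le2\qquad\mbox{for all unit vectors }u.
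$$
We use Talagrand's comparison theorem \cite{talagrand}: if $\EE e^{\inner{u}{Y}}\le e^{t|u|^2}$ for all $u$, then $\EE N(Y)\le C\sqrt t\ \EE N(Z)$. In the next two lemmas $\GG_0\subseteq\cdots\subseteq\GG_J$ are generated by countable partitions, $\GG_{-1}$ is trivial, and $\EE_j$ is conditional expectation given $\GG_j$.

\begin{lemma}\label{lm:mart}
Let $\theta_0,\ldots,\theta_J$ be a martingale with values in $\Theta$, and let $Y_j\in H$ be subgaussian given $\GG_{j-2}$. Then
$$
\sum_{j=1}^J\EE\inner{\Delta\theta_j}{Y_j}^2\le C\log(Jm).
$$
\end{lemma}

\Pf{Proof of Lemma \ref{lm:mart}.}
Put $n=Jm$. Let $c_j=\inner{\Delta\theta_j}{Y_j}$ when this is at most $n$ in absolute value, and $c_j=0$ otherwise. Since $|\Delta\theta_j|\le6$ and $\EE|Y_j|^4\le Cm^2$, the truncation changes the sum by at most $C$. It suffices to bound $\Sigma=\sum\EE c_j^2$, where from now on $j$ runs over one parity class.

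Only the joint law of $Y_j$ and $\GG_j$ matters, so we may draw $Y_j$ from its conditional law given $\GG_j$ using fresh randomness. Likewise draw $(c_j',Y_j')$ afresh from the conditional law of $(c_j,Y_j)$ given $\GG_{j-1}$, and put $V_j=c_jY_j-c_j'Y_j'$. Then
$$
\EE\inner{\theta_J}{V_j}=\EE\inner{\theta_j}{c_jY_j}-\EE\inner{\theta_{j-1}}{c_jY_j}=\EE c_j^2,
$$
and so $\Sigma\le3\,\EE N(\sum V_j)$.

Let $b_j$ be the least positive multiple of $1/n$ which is at least $\max(|c_j|,|c_j'|)$. It takes at most $n^2$ values. Let $\pi_j$ be the conditional probability, given $\GG_{j-2}$, of the value that it takes, and put $w_j=b_j^2\log(2/\pi_j)$. Treating the values with $\pi_j<n^{-8}$ separately, we get $\EE w_j\le C(\EE c_j^2+n^{-2})\log n$. Thus $T=\sum w_j$ satisfies
$$
\EE T\le C(\Sigma+1)\log n.
$$

Condition on $b_j$, on $\GG_{j-2}$ and on all variables of index at most $j-2$. The law of $V_j$ is then symmetric, and the conditioning on $b_j$ multiplies the subgaussian constants of $Y_j,Y_j'$ by at most $C\sqrt{\log(2/\pi_j)}$. Hence the conditional expectation of $e^{\inner{u}{V_j}}$ is at most $e^{Cw_j|u|^2}$.

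Let $T_j$ be the partial sums of the $w_j$. The $k$-th block consists of those $j$ with $4^{k-1}<T_j\le4^k$ (for $k=0$, with $T_j\le1$). Let $M_k$ be the sum of $V_j$ over this block. The variable
$$
\exp\Big(\inner{u}{M_k}-C|u|^2\sum_{j\ {\rm in\ block}\ k}w_j\Big)
$$
has expectation at most $1$, and for $k\ge1$ it equals $1$ off the event $\{T>4^{k-1}\}$. Conditionally on this event, therefore, $\EE e^{\inner{u}{M_k}}\le e^{C4^k|u|^2}$. Talagrand's theorem gives
$$
\Sigma\le3\sum_k\EE N(M_k)\le C+C\sum_{k\ge1}2^k\,\PP(T>4^{k-1})\le C+C\sqrt{(\Sigma+1)\log n},
$$
whence $\Sigma\le C\log n$.
\Qed

The next lemma says that the tangent plane of $\phi$ at a gradually revealed point can be followed at small cost. Fix $\sigma>0$ and a lattice $\Gamma\subseteq H$, and put $\sigma_j=2^{-j}\sigma$. A random sequence $\zeta_0=0$, $\zeta_1,\ldots,\zeta_J\in\Gamma$, $X_1,\ldots,X_J\in H$ is {\em admissible} if, with $\GG_j$ generated by $\zeta_0,\ldots,\zeta_j$, all the vectors $(\zeta_J-\zeta_j)/\sigma_j$ and $X_j$ are subgaussian given $\GG_{j-1}$. The constant here is a fixed large absolute one.

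\begin{lemma}\label{lm:track}
There is a rule which assigns to each sequence $(\zeta_0,\ldots,\zeta_j)$, $0\le j\le J$, a function $\ell_j\in\LL$, with $\ell_J(\zeta_J)=\phi(\zeta_J)$, such that for every admissible random sequence
$$
\sum_{j=1}^J\sigma_j^{-2}\,\EE\left|(\Delta\ell_j)(\zeta_j+\sigma_jX_j)\right|^2\le C\log(Jm).
$$
\end{lemma}

\Pf{Proof of Lemma \ref{lm:track}.}
The rules form a compact convex subset of a countable product of copies of $\LL$, and the admissible laws form a convex set. The sum above is continuous and convex in the rule, and affine in the law. By the minimax theorem \cite{fan}, the minimum over rules and the supremum over laws may be interchanged. So we may let the rule depend on the law.

Choose $\ell_J$ with $\ell_J(\zeta_J)=\phi(\zeta_J)$, and put
$$
\ell_j=\EE_j\ell_J,\quad\theta_j=\nabla\ell_j,\quad\xi_j=\EE_j\zeta_J,\quad q_j=\inner{\Delta\theta_j}{\Delta\xi_j}.
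$$
By Jensen's inequality, $\Delta\xi_j/\sigma_j$ and $(\zeta_j-\xi_j)/\sigma_j+X_j$ are subgaussian given $\GG_{j-2}$. By Lemma \ref{lm:mart},
\begin{equation}\label{twosums}
\sum_j\sigma_j^{-2}\,\EE\left[q_j^2+\inner{\Delta\theta_j}{\zeta_j+\sigma_jX_j-\xi_j}^2\right]\le C\log(Jm).
\end{equation}
It remains to estimate $(\Delta\ell_j)(\xi_j)$. Let
$$
\beta_j=\ell_j(\xi_j)-\EE_j[\ell_J(\zeta_J)]=-\sum_{k>j}\EE_jq_k.
$$
Concavity gives $\phi(\xi_j)\ge\EE_j\phi(\zeta_J)=\ell_j(\xi_j)-\beta_j$. Since every element of $\LL$ lies above $\phi$, it follows that $(\Delta\ell_j)(\xi_j)\le\beta_j$ and $(\Delta\ell_j)(\xi_{j-1})\ge-\beta_{j-1}$. These two values of $\Delta\ell_j$ differ by $q_j$, so
$$
|(\Delta\ell_j)(\xi_j)|\le|\beta_j|+|\beta_{j-1}|+|q_j|.
$$
Finally $\Norm{\beta_j}_2/\sigma_j\le\sum_{k>j}2^{j-k}\Norm{q_k}_2/\sigma_k$, and the lemma follows from \eqref{twosums} and Young's inequality.
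\Qed

\begin{lemma}\label{lm:pair}
For $0<\eta<1/100$ there is $c(\eta)>0$ with the following property. If $F_i\le c(\eta)\rho^2/\log m$ and $m$ is large in terms of $\eta$, then there are random points $a,b$, with laws $2\eta$-close to $\mu$, such that with probability at least $1-C\eta$ the vector $x=a-b$ satisfies
\begin{equation}\label{near}
|x|\le m^2,\qquad N(x-e)\le1/4,\qquad|N(x)-1|\le2^{-m^3/2}.
\end{equation}
\end{lemma}

\Pf{Proof of Lemma \ref{lm:pair}.}
Take $J=m^3$, a power of two $\sigma\in(\eta/40,\eta/20]$, and a lattice $\Gamma$ of covering radius at most $\sigma_J$. Fix the rule of Lemma \ref{lm:track}. The number $\Lambda\ge4$ will be chosen later.

\smallskip\noindent{\em Three laws on transcripts.}
A {\em transcript} consists of rounds $j=0,\ldots,J$. Round $j$ records $t_j,t_j'\in H$ and then $y_j\in\RR$. With a stopping time $\tau$ specified below, let $\zeta_j$ be a point of $\Gamma$ nearest to $t_j-t_j'$ for $j\le\tau$, and let $\zeta_j=\zeta_\tau$ afterwards. The rule gives functions $\ell_j$, with slopes $\theta_j$. Put $\alpha_0(v)=\alpha_0'(v)=\inner{\theta_0}{v}$ and, for $j\ge1$,
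$$
\alpha_j'(v)=\alpha_{j-1}'(v)+\inner{\Delta\theta_j}{v-t_j'},\qquad\alpha_j(v)=\alpha_j'(v)+\ell_j(0).
$$
Thus
\begin{equation}\label{split}
\alpha_j(v)-\alpha_j'(v')=\ell_j(v-v')\qquad(j\ge1).
\end{equation}

We consider two sources, each a point with prior law $\mu$. In round $j$ the first source $s_ae+v_a$ emits
\begin{equation}\label{emit}
t_j=v_a+\sigma_jZ_j,\qquad y_j=s_a-\alpha_j(v_a)+\Lambda\sigma_jg_j,
\end{equation}
with fresh standard Gaussians $Z_j\in H$ and $g_j\in\RR$. The second source $s_be+v_b$ emits $t_j'$ and $y_j$ in the same way, with $\alpha_j'$ in place of $\alpha_j$. An initial part of a transcript determines a {\em posterior} for each source, namely $\mu$ multiplied by the Gaussian likelihoods of that source's entries and normalized. The posterior in turn gives a {\em predicted law} for the next emission. Let $p_j,p_j'$ be the two predicted densities of $y_j$.

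Let $\bar y_j$ and $\bar\alpha_j$ be the averages of $y_k$ and $\alpha_k$ over $k<j$, with weights proportional to $4^k$. Put $\omega_j^2=\Lambda^2/\sum_{k<j}\sigma_k^{-2}$. Let $q_j$ now denote the Gaussian density of mean $\bar y_j$ and variance $\omega_j^2+\Lambda^2\sigma_j^2\le5\Lambda^2\sigma_j^2$.

We define three laws $P,P',Q$. In round $0$ the two sources make the same prediction; we draw $(t_0,y_0)$ from it and set $t_0'=t_0$. In later rounds $t_j$ and $t_j'$ are drawn independently from their predicted laws. Then $y_j$ is drawn from $p_j$ under $P$, from $p_j'$ under $P'$, and from $q_j$ under $Q$. By Bayes' formula, $P$ can be generated by choosing the first source once, with law $\mu$, and letting it emit all the $t_j,y_j$. The same holds for $P'$ and the second source.

Let $L_j,L_j'$ be the densities of $P,P'$ with respect to $Q$ on rounds $0,\ldots,j$, with $L_{-1}=L_{-1}'=1$. Let $\tau$ be the first $j$ for which one of them differs from $1$ by more than $\eta$, and $\tau=\infty$ if there is none. The event $j\le\tau$ depends only on rounds before $j$, so these definitions are not circular. We shall prove that
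\begin{equation}\label{stop}
Q(\tau\le J)\le\eta.
\end{equation}
Write $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$. Sums over $j\le\tau$ are restricted to $1\le j\le J$.

\smallskip\noindent{\em The cost of changing $\alpha_j$.}
Work under $Q$ and condition on the rounds before $j$. For $k\ge j$ the difference $\zeta_{k+1}-\zeta_k$ vanishes unless $k<\tau$, and then it is within $2\sigma_J$ of $(t_{k+1}-t_k)-(t_{k+1}'-t_k')$. On the event $k<\tau$, the conditional density of $Q$ with respect to $P$, on the data preceding $y_{k+1}$, is $L_{j-1}/L_k\le2$. Under $P$ we have $t_{k+1}-t_k=\sigma_{k+1}Z_{k+1}-\sigma_kZ_k$. The same applies to $P'$ and $t'$. Summing over $k$, we see that $(\zeta_J-\zeta_j)/\sigma_j$ is subgaussian given the rounds before $j$.

Next, draw $v_a$ from the first posterior just before $y_j$. Given the earlier rounds, $(v_a-t_j)/\sigma_j$ is standard Gaussian. So we obtain an admissible sequence by taking
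$$
X_j={\bf 1}_{j\le\tau}\,(v_a-t_j'-\zeta_j)/\sigma_j.
$$
Now $\Delta\alpha_j(v)=(\Delta\ell_j)(v-t_j')$, apart from an extra term $\ell_0(0)\le3$ when $j=1$. We apply Lemma \ref{lm:track} and pass from $Q$ to $P$, at the price of a factor $2$ on $\{j\le\tau\}$, to get
\begin{equation}\label{alpha}
\EE_P\sum_{j\le\tau}\sigma_j^{-2}|\Delta\alpha_j(v_a)|^2\le C(\log m+\sigma^{-2}).
\end{equation}
The same bound holds for $\Delta\alpha_j'(v_b)$ under $P'$: use Lemma \ref{lm:track} with $X_j={\bf 1}_{j\le\tau}(v_b-t_j')/\sigma_j$ and with $X_j=0$, and subtract.

Let $\tilde p_j$ be the density that the first posterior predicts for $\tilde y=s_a-\bar\alpha_j(v_a)+\Lambda\sigma_jg_j$. By convexity, $h^2(p_j,\tilde p_j)$ is at most the posterior mean of $|(\alpha_j-\bar\alpha_j)(v_a)|^2/(\Lambda\sigma_j)^2$. Also
$$
\alpha_j-\bar\alpha_j=\sum_{k=1}^j\frac{4^k-1}{4^j-1}\,\Delta\alpha_k,\qquad\mbox{so}\qquad
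\frac{|\alpha_j-\bar\alpha_j|}{\sigma_j}\le\sum_{k=1}^j2^{k-j}\frac{|\Delta\alpha_k|}{\sigma_k}.
$$
With \eqref{alpha} this gives
\begin{equation}\label{hell1}
\EE_P\sum_{j\le\tau}h^2(p_j,\tilde p_j)\le C(\log m+\sigma^{-2})/\Lambda^2.
\end{equation}

\smallskip\noindent{\em The cost of the non-uniformity of $\mu$ in the direction $e$.}
Let $G_\omega$ be the centred Gaussian density of variance $\omega^2$. Completing the square in $s$, we see that the likelihood of $se+v$ just before $y_j$ is a function of $v$ times $G_{\omega_j}(\bar y_j-s+\bar\alpha_j(v))$. Weight $\mu$ by this function of $v$, and let $\lambda$ be the image of the weighted measure under $se+v\mapsto s-\bar\alpha_j(v)$. Then
$$
\tilde p_j(y)\ \propto\ \int G_{\omega_j}(\bar y_j-r)\,G_{\Lambda\sigma_j}(y-r)\,d\lambda(r)=q_j(y)\,\Phi(\kappa y+(1-\kappa)\bar y_j),
$$
where $0<\kappa<1$ and $\Phi$ is the convolution of $\lambda$ with a Gaussian. The quantity $h^2$ is bounded by relative entropy. The Gaussian logarithmic Sobolev inequality \cite{gross} says that $\int p\log(p/q)\le\frac12{\rm Var}(q)\int p\,|(\log(p/q))'|^2$ for Gaussian $q$. Hence
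$$
\EE_P\,h^2(\tilde p_j,q_j)\le C\Lambda^2\sigma_j^2\ \EE_P\left[(\Phi'/\Phi)^2(\kappa\tilde y+(1-\kappa)\bar y_j)\right].
$$

The last expectation is a Fisher information. Translate the first source by $ze$, $z\in\RR$, while keeping the $\alpha_k$ and the laws of the $t_k'$ the same functions of the transcript. The joint density of $\tilde y$ and the data preceding $y_j$ is multiplied by $\Phi(\cdot-z)/\Phi(\cdot)$. So the expectation is the Fisher information about $z$, at $z=0$, of these observations.

They can be simulated, without knowing $z$, from the single observation $a+ze+\sigma_{j+1}Z$. Indeed, since $2\sum_{k\le j}\sigma_k^{-2}\le\sigma_{j+1}^{-2}$, adding noise and using sufficiency of the weighted mean produces, for each $k\le j$, two independent observations of $a+ze$ with covariance $\sigma_k^2I$. The first supplies $t_k$. To the second we apply $se+v\mapsto s-\alpha_k(v)$, with $\bar\alpha_j$ in place of $\alpha_k$ when $k=j$. The result has noise of variance at most $10\sigma_k^2$, which we increase to $\Lambda^2\sigma_k^2$. Fisher information does not increase under such processing, so it is at most $I_i(\sigma_{j+1})/\rho^2$. Therefore
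\begin{equation}\label{hell2}
\EE_P\sum_jh^2(\tilde p_j,q_j)\le C\Lambda^2F_i/\rho^2.
\end{equation}

\smallskip\noindent{\em The coupling.}
Choose $\Lambda^2=C(\eta)\log m$ with $C(\eta)$ large, and then $c(\eta)$ small. By \eqref{hell1} and \eqref{hell2}, $\EE_P\sum_{j\le\tau}h^2(p_j,q_j)\le\eta^4$. Under $Q$ the sequence $L_j$ is a martingale, and $\sqrt{L_j/L_{j-1}}$ has mean $1-\frac12h^2(p_j,q_j)$ given the data preceding $y_j$. Hence
$$
\EE_Q\left(\sqrt{L_{\min(\tau,J)}}-1\right)^2=\EE_Q\sum_{j\le\tau}\sqrt{L_{j-1}}\ h^2(p_j,q_j)\le2\eta^4.
$$
The same holds for $L'$, and Chebyshev's inequality gives $Q(\tau\le J)\le36\eta^2$. This proves \eqref{stop}, and shows that $P$ and $P'$ are $2\eta$-close to $Q$.

Draw a transcript from $Q$, and then draw $a$ and $b$ from the two final posteriors. The joint law of the transcript and $a$ is $2\eta$-close to the one in which $a$ has law $\mu$ and \eqref{emit} holds, and similarly for $b$. Write $x=a-b=se+v$. Using rounds $0$ and $J$, \eqref{split} and Markov's inequality, we find that with probability at least $1-C\eta$ we have $\tau=\infty$ and
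$$
N(v)\le\frac{2\sigma}{\eta}\le\frac1{10},\quad|v|\le\sqrt m,\quad N(v-\zeta_J)\le\frac{3\sigma_J}{\eta},\quad|s-\ell_J(v)|\le\frac{2\Lambda\sigma_J}{\eta}.
$$
The functions $\ell_J$ and $\phi$ agree at $\zeta_J$ and are $3$-Lipschitz, so $|s-\phi(v)|\le2^{-m^3/2}$. Now \eqref{near} follows from \eqref{graph} and $|e|\le m$.
\Qed

Two elementary lemmas will turn approximate distances into exact ones.

\begin{lemma}\label{lm:path}
Let $0<\lambda\le1$ and let $G\subseteq[0,1]^k$ be compact, with $|G|>\exp(-\lambda^2k/50000)$. Then there are an index $l$ and a path $\gamma:[0,1]\to[0,1]^k$ such that $\gamma_l(t)=t$, the other coordinates of $\gamma$ are $\lambda$-Lipschitz, and $|\gamma^{-1}(G)|\ge0.9$.
\end{lemma}

\Pf{Proof of Lemma \ref{lm:path}.}
For $x\in[0,1]^k$ consider maps $[0,x_l]\to[0,1]^k$ ending at $x$, whose $l$-th coordinate is $t$ and whose other coordinates are step functions. The {\em score} of such a map is the time it spends in $G$, minus $1/\lambda$ times the total $\ell_\infty$-length of its jumps. Let $\psi_l(x)\ge0$ be the supremum of the scores.

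Suppose that some score exceeds $0.99$. The jumps of that map have total length less than $0.01\lambda$. By the weak type inequality for the maximal function, for all $t$ outside a set of measure $0.02$ every interval $I\ni t$ carries jumps of total length at most $\lambda|I|$. So there is a set of times of measure at least $0.97$ on which the map lies in $G$ and its other coordinates are $\lambda$-Lipschitz. Extending these coordinates gives $\gamma$.

Suppose instead that $\psi_l\le0.99$ for all $l$. Adding a final jump shows that $\psi_l$ is $(1/\lambda)$-Lipschitz, for $\ell_\infty$, in the variables other than $x_l$. Prolonging a map, or cutting it short and merging the later jumps into one, shows that
$$
\int_0^h{\bf 1}_G(x+te_l)\,dt\le\psi_l(x+he_l)-\psi_l(x)\le h\qquad(h>0).
$$
Put $\kappa=\lambda^2/250$ and $\Psi(x)=(x_l+\kappa\psi_l(x))_{l\le k}$. This Lipschitz map is injective, because $x_l'-x_l=\Norm{x'-x}_\infty$ implies $\Psi_l(x')-\Psi_l(x)\ge(1-\kappa/\lambda)\Norm{x'-x}_\infty$.

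Almost everywhere on $G$ its derivative is $(1+\kappa)(I+M)$, where $M$ has zero diagonal and rows of $\ell_1$-norm at most $\kappa/\lambda$. The series for ${\rm tr}\log(I+M)$ gives $\det(I+M)\ge\exp(-k\kappa^2/\lambda^2)$. The image of $\Psi$ lies in $[0,1+0.99\kappa]^k$, so
$$
|G|\le\left(\frac{1+0.99\kappa}{1+\kappa}\right)^ke^{k\kappa/250}\le e^{-k\kappa/200},
$$
contrary to the hypothesis.
\Qed

\begin{lemma}\label{lm:cross}
Let $\varepsilon:[0,1]^2\to[-0.1,0.1]$ be $0.1$-Lipschitz in each variable, and let $T,T'\subseteq[0,1]$ have measure at least $3/4$. Then $t'-t=\varepsilon(t,t')$ for some $t\in T$, $t'\in T'$.
\end{lemma}

\Pf{Proof of Lemma \ref{lm:cross}.}
For $t\in[0.1,0.9]$ the equation has a unique solution $t'=h(t)$, by the contraction principle, and $|h(t)-h(u)|\ge\frac9{11}|t-u|$. The $t$ with $t\notin T$ or $h(t)\notin T'$ have measure at most $\frac14+\frac{11}{36}<0.8$.
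\Qed

\Pf{Proof of Theorem \ref{th:compact} (continued).}
Let $\eta$ be a small absolute constant, and put $B=m^{4m}$ and $n=\lceil8\log_2B\rceil$. The index $i$ has yet to be chosen.

\smallskip\noindent{\em Choice of a scale.}
Let $f_j(z)$ be the relative measure of $\Omega$ in the dyadic cube of side $2^{-j}$ containing $z$, and let $\mu_j$ be the probability measure with density $f_j/|\Omega|$. The numbers $\int\log f_j\,d\mu$, $j\ge0$, lie in $[-D,0]$. Their increment from $j$ to $j+n$ is the relative entropy of $\mu_{j+n}$ with respect to $\mu_j$. By pigeonholing and Pinsker's inequality, there is $j\le nD/\eta^6$ such that $\mu_j$ and $\mu_{j+n}$ are $\eta^3$-close. Put $r=2^{-j}$. Since $j+n\le C(\eta)m^2\log m$, we have $r/B^2\ge2^{-m^3/2}$.

Let $U=\{f_{j+n}\ge e^{-D/\eta^3}\}$. It is a union of dyadic cubes of side at most $r/B^8$, which we call {\em small cubes}. By Markov's inequality $\mu_{j+n}(U)=\mu(U)\ge1-\eta^3$. Let $W$ be a Gaussian vector of covariance $(r/B)^2I$, with law $\nu$. In the list
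$$
\mu*\nu,\quad\mu_{j+n}*\nu,\quad\mu_j*\nu,\quad\mu_j,\quad\mu_{j+n}
$$
consecutive measures are $\eta^3$-close. For the first and third pairs this holds because $r/B$ is far larger than the small cubes and far smaller than $r$. Call a point $a$ {\em good} if $\PP(a+W\notin U)\le\eta^2$. It follows that the good points have $\mu$-measure at least $1-4\eta$.

\smallskip\noindent{\em Bad directions span few dimensions.}
Put $\delta=r/B^7$ and $N^\circ=\{\theta:\ \inner{\theta}{u}\le N(u)\mbox{ for all }u\}$. For $\theta\in N^\circ$, a {\em $\theta$-path at $z$} is a $B$-Lipschitz map $\gamma:[0,\delta]\to\RR^m$ such that
$$
\inner{\theta}{\gamma(t)-z}=t,\qquad|\gamma(t)-z|\le B\delta,\qquad|\gamma^{-1}(\Omega)|\ge0.9\,\delta.
$$
As $\Omega$ is compact, the pairs $(z,\theta)$ admitting such a path form a closed set. Call $\theta$ {\em bad for $a$} if with probability greater than $\eta$ there is no $\theta$-path at $a+W$. We claim that if $a$ is good, then all $\theta$ which are bad for $a$ lie within distance $m^{-2}$ of a subspace $V(a)$ of dimension at most $C(\eta)D$.

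Choose a maximal sequence of bad vectors $\theta_1,\ldots,\theta_k$, each at distance more than $m^{-2}$ from the span of the preceding ones, and let $V(a)$ be their span. We may assume $k\ge1$. Let $T$ be the matrix whose rows are these vectors and an orthonormal basis of $V(a)^\perp$. Then $\Norm{T}\le\sqrt m$ and $|\det T|\ge m^{-2m}$, so $\Norm{T^{-1}}\le m^{3m}$. Let $\Pi=\delta T^{-1}[0,1]^m$, a parallelepiped of diameter at most $B\delta$, and let $z=a+W$.

For each $p\in\Pi$ we have $\PP(z+p\notin U)\le2\eta^2$. So with probability at least $1-4\eta^2$, at least half of $z+\Pi$ lies in $U$. The small cubes meeting the boundary of $z+\Pi$ cover a fraction at most $2m^2/B$ of it. In that event, therefore,
$$
|\Omega\cap(z+\Pi)|\ge\tfrac14e^{-D/\eta^3}|\Pi|.
$$
On the other hand, let $I$ be the set of $l\le k$ for which there is no $\theta_l$-path at $z$. Its expected size is at least $\eta k$, so with probability at least $\eta/2$ it has at least $\eta k/2$ elements. Identify $z+\Pi$ with $[0,1]^m$, and apply Lemma \ref{lm:path} with $\lambda=1$ to the slices parallel to the coordinates in $I$. A path given by the lemma would be a $\theta_l$-path at $z$ with $l\in I$. So no slice satisfies the hypothesis of the lemma, and
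$$
|\Omega\cap(z+\Pi)|\le e^{-c\eta k}|\Pi|.
$$
Since $4\eta^2<\eta/2$, both estimates hold for some $z$. This proves the claim.

\smallskip\noindent{\em Choice of the index.}
Consider only indices with $\rho_i\ge1/m$; they satisfy $\sum\rho_i^2\ge S/2$. Say that $i$ is {\em blocked at $a$} if some $\theta$ with $\inner{\theta}{e_i}\ge\rho_i/2$ is bad for $a$. If $a$ is good and $i$ is blocked at $a$, the projection of $e_i$ on $V(a)$ has length at least $\rho_i/2-m^{-2}\ge\rho_i/4$. So the indices blocked at a good $a$ satisfy $\sum\rho_i^2\le16\dim V(a)$.

Let $\pi_i$ be the $\mu$-measure of the set of good points at which $i$ is blocked. By the claim and \eqref{fisher}, $\sum_i(\rho_i^2\pi_i+F_i)\le C(\eta)D$. Hence there is an index with
$$
\pi_i+F_i/\rho_i^2\le2C(\eta)D/S.
$$
If the constant $c$ in Theorem \ref{th:compact} is small enough, then $\pi_i\le\eta$ and Lemma \ref{lm:pair} applies. Let $a,b$ and $x=a-b$ be as in that lemma. With probability at least $1-C\eta$, \eqref{near} holds, both points are good, and $i$ is blocked at neither.

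\smallskip\noindent{\em Moving to a flat point of the sphere.}
Let $y=x+(r/B^2)Z$, with $Z$ independent of $(a,b)$, and put $h=r/B^5$. Transferring one difference to the Gaussian density, we get for each $l$
$$
\EE\left[N(y+he_l)+N(y-he_l)-2N(y)\right]\le\frac{h^2}{r/B^2}=\frac h{B^3}.
$$
These second differences are nonnegative, so with probability at least $1-\eta$ their sum is at most $mh/(\eta B^3)$. Let $\theta=\nabla N(y)$, which exists almost surely. The convex function $w\mapsto N(y+w)-N(y)-\inner{\theta}{w}$ then lies between $0$ and $mh/(\eta B^3)$ on the convex hull of the points $\pm he_l$. Hence it is $B^{-2}$-Lipschitz for $|w|\le h/(2\sqrt m)$.

Put $x'=y/N(y)$. By \eqref{near}, outside a further event of probability $\eta$ we have $|x'-x|\le Cm^3r/B^2$ and $1/2\le N(y)\le2$. Then $N(x'-e)\le1/2$ and $\inner{\theta}{x'}=1$, so $\inner{\theta}{e_i}\ge\rho_i/2$. By homogeneity,
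\begin{equation}\label{flat}
w\mapsto N(x'+w)-1-\inner{\theta}{w}\quad\mbox{is $B^{-2}$-Lipschitz for }|w|\le2B\delta,
\end{equation}
and this function vanishes at $0$. If $\eta$ is small, we can fix $a,b,y$ for which all of the above holds. In particular $\theta$ is bad for neither $a$ nor $b$.

\smallskip\noindent{\em Conclusion.}
Let $z=a+W$ and $z'=z-x'=b+W+(x-x')$. The law of $z'$ is $\eta$-close to that of $b+W$. So with probability at least $1-3\eta$ there are $\theta$-paths $\gamma$ at $z$ and $\tilde\gamma$ at $z'$. For $t,t'\in[0,1]$, apply \eqref{flat} to $w=(\gamma(\delta t)-z)-(\tilde\gamma(\delta t')-z')$. This gives
$$
N(\gamma(\delta t)-\tilde\gamma(\delta t'))=1+\delta\left(t-t'+\varepsilon(t,t')\right),
$$
where $|\varepsilon|\le2/B$ and $\varepsilon$ is $(1/B)$-Lipschitz in each variable. By Lemma \ref{lm:cross} there are $t,t'$ for which both points lie in $\Omega$ and the right hand side equals $1$. This proves Theorem \ref{th:compact}, and with it Theorem \ref{th:cotype}.
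\Qed

\Pf{Proof of Theorem \ref{th:cube}.}
Again it is enough to find the distance $1$, and we may take $A$ Borel. Let $\lambda=1/(100M)$ and suppose that the upper density of $A$ exceeds $\exp(-\lambda^2k/50000)$. By averaging over $z\in\RR^d$, one of the sets $\{u\in[0,1]^k:\ z+2\sum u_lx_l\in A\}$ has a compact subset to which Lemma \ref{lm:path} applies. We obtain a curve
$$
\gamma(t)=tx_l+w(t),\qquad0\le t\le2,
$$
where $w$ is $0.01$-Lipschitz for $\Norm{\cdot}_K$, and $\gamma(t)\in A$ outside a set of $t$ of measure at most $0.2$.

For $p\le q$ let $F(p,q)=\Norm{\gamma(q)-\gamma(p)}_K$, which differs from $q-p$ by at most $0.01(q-p)$. If $p<q$, a norming functional of $\gamma(q)-\gamma(p)$ is therefore at least $0.98$ at $x_l$. Hence increasing $q$ by $h$, or decreasing $p$ by $h$, increases $F$ by an amount between $0.97h$ and $1.01h$. So
$$
\varepsilon(t,t')=1+t'-t-F(t,1+t')
$$
satisfies the hypotheses of Lemma \ref{lm:cross}, with $T=\{t\in[0,1]:\gamma(t)\in A\}$ and $T'=\{t'\in[0,1]:\gamma(1+t')\in A\}$. The lemma gives two points of $A$ at $K$-distance $1$.
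\Qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
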